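\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remarks}{Remarks}

\def\ee{\varepsilon}
\def\E{{\mathbb E}}
\def\pb{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Un{{\bf 1}}
\def\e{{\rm e}}
\def\elaw{\stackrel{d}{=}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Small deviations and metric entropy\\[2mm]
for stable and infinitely divisible processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $X$ be a symmetric $\alpha$-stable process, $0<\alpha<2$, written as a mixture of Gaussian processes over a Poisson process $\Pi$. Let $\|\cdot\|$ be any supremum of countably many linear functionals. We show that $\phi(\ee)=-\log\pb[\|X\|\le\ee]$ and its conditional Gaussian counterpart $\phi_\Pi$ satisfy
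$$\phi(\ee)\;\le\;\E\,\phi_\Pi(\ee)\;\le\;\phi(\ee/c_\alpha),\qquad c_\alpha=(1+1/\alpha)^{1/\alpha},$$
for every $\ee>0$. This gives a two-sided formula for $\phi$ without any regularity assumption, and an exponential form of the inequality proves a conjecture of Aurzada, Lifshits and Linde. We then extend the Kuelbs--Li equivalence between small deviations and metric entropy to all symmetric infinitely divisible processes. For strictly stable processes with $\alpha>1$, we show that skewness does not change power-type rates. As an application, the $d$-parameter stable sheet, $d\ge2$, has
$\phi(\ee)\asymp\ee^{-\alpha}|\log\ee|^{\alpha(d-1/2)}$ in the supremum norm.
\end{abstract}

\def\abstractname{R\'esum\'e}
\begin{abstract}
\noindent
Nous montrons que les petites d\'eviations d'un processus stable sym\'etrique sont, \`a un facteur constant pr\`es sur le rayon, celles d'une composante gaussienne typique. Ceci d\'emontre une conjecture d'Aurzada, Lifshits et Linde. Nous \'etendons ensuite le th\'eor\`eme de Kuelbs et Li aux processus sym\'etriques infiniment divisibles, traitons les processus stables asym\'etriques, et d\'eterminons la vitesse des petites d\'eviations des draps de L\'evy.
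\end{abstract}

\section{Introduction}

Given a random process $X$ and a semi-norm $\|\cdot\|$ on its paths, the small deviation problem asks how fast
$$\phi(\ee)\;=\;-\log\pb[\|X\|\le\ee]$$
grows as $\ee\downarrow0$; see the survey \cite{LSh}. Most results deal with one family of processes at a time. In their work on fractional stable processes, Lifshits and Simon \cite{LS} singled out the challenge of finding a principle valid for general processes and general norms. They also observed that processes with jumps escaped the available general methods.

For Gaussian processes there is such a principle. Let $T$ be the dual unit ball, and let $e_n(T)$ be its entropy numbers in the covariance metric. Kuelbs and Li \cite{KL} and Li and Linde \cite{LL1} proved that
\begin{equation}\label{KL}
\phi(\ee)\asymp\ee^{-\gamma}\quad\Longleftrightarrow\quad e_n(T)\asymp n^{-1/2-1/\gamma},
\end{equation}
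logarithmic factors being allowed. Mourtada \cite{Mo} has recently given a characterization which needs no regularity of the rate.

For symmetric $\alpha$-stable processes the picture has remained incomplete. Li and Linde \cite{LL2} and Aurzada \cite{Au} showed that an entropy bound for $T$ in $L_\alpha$ is necessary for $\phi(\ee)=O(\ee^{-\gamma})$, but not sufficient. Aurzada, Lifshits and Linde \cite{ALL} showed that the same bound in $L_\infty$ is sufficient. It is not necessary: it already fails for the stable L\'evy process under the supremum norm. A symmetric stable process is Gaussian given a Poisson process $\Pi$, and it is conjectured in \cite{ALL} (Conjecture 5.1) that $\phi$ has the same rate as the conditional, or {\em quenched}, function $\phi_\Pi$ for almost every $\Pi$. The difficulty is that $\e^{-\phi}=\E\,\e^{-\phi_\Pi}$ is an average of exponentially small quantities, which can be dominated by exceptional values of $\Pi$.

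Our first result says that the exceptional values gain at most a constant factor in the radius:
$$\phi(\ee)\;\le\;\E\,\phi_\Pi(\ee)\;\le\;\phi(\ee/c_\alpha),$$
where $c_\alpha$ depends only on $\alpha$. We prove this with exponential moments, which settles the conjecture. The main ingredient is a reverse H\"older inequality for decreasing functionals of a Poisson process.

Our second result is that (\ref{KL}) holds for {\em every} symmetric infinitely divisible process without Gaussian part, once the variance is replaced by the sum of the squared jumps. We also split this random entropy condition into two parts: the deterministic condition of \cite{LL2}, and a condition which only counts jumps. The second part is exactly what is missing from the criterion of \cite{LL2}. A general infinitely divisible law is not a Gaussian mixture, so the proof goes through a version of (\ref{KL}) for Rademacher series.

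Next we remove the symmetry assumption for strictly stable processes with $\alpha>1$, and for those with $\alpha<1$ having two-sided jumps. We end with L\'evy sheets. For stable sheets, the estimates of \cite{LL2} \cite{ALL} left the power of the logarithm undetermined, as far as we know. We find it for all $L_p$-norms and for the supremum norm, using as an input the solution of the Gaussian problem by Talagrand \cite{T2} and by Bilyk, Neumayer and Ullrich \cite{BNU}.

Like the Gaussian theorem (\ref{KL}), these results give orders of magnitude. They do not give the small deviation constants studied in \cite{LS}.

\section{Preliminaries}

\subsection{Semi-norms, rates and entropy}

Let $I$ be a countable set. We equip $\R^I$ with the product topology and set $\|x\|=\sup_i|x_i|\in[0,\infty]$. Let $T$ be the set of functionals $f(x)=\sum f_ix_i$ with finitely many non-zero coefficients and $\sum|f_i|\le1$. It is convex and symmetric, and $\|x\|=\sup_{f\in T}f(x)$.

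Every semi-norm which is a supremum of countably many linear functionals reduces to this one, by taking those functionals as coordinates. This covers the norms of separable Banach spaces and of their duals. On c\`adl\`ag paths, it covers the supremum, $L_p$, H\"older and $p$-variation semi-norms, $p\ge1$.

For a random vector $X$ with $\|X\|<\infty$ a.s., it is convenient to work with the inverse function of $\phi$,
$$q_n(X)\;=\;\min\{\ee\ge0:\ \pb[\|X\|\le\ee]\ge\e^{-n}\},\qquad n\ge1.$$
For example, $q_n\asymp n^{-1/\gamma}(\log n)^\kappa$ means that $\phi(\ee)\asymp\ee^{-\gamma}|\log\ee|^{\kappa\gamma}$. For a semi-norm $|\cdot|$ on functionals, $e_n(T,|\cdot|)$ is the infimum of all $\delta$ such that $T$ is covered by at most $\e^n$ sets of diameter at most $\delta$.

\begin{definition}
A positive non-increasing sequence $(a_n)$ is {\em regular} if there exist $C,\beta_1,\beta_2>0$ such that
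$$C^{-1}(n/m)^{\beta_2}\;\le\;a_m/a_n\;\le\;C\,(n/m)^{\beta_1}\qquad\mbox{for all } m\ge n.$$
\end{definition}

Every regularly varying sequence with negative index is equivalent to a regular one. For a regular sequence, $a_{Kn}\asymp a_n$ for fixed $K$, and $\sum_{l\ge0}a_{2^ln}\le Ca_n$. The following lemma will turn upper bounds into two-sided ones.

\begin{lemma}\label{env}
Let $(b_n)$, $(b_n')$ be non-negative real sequences such that $b_n/\sqrt n$ and $b_n'/\sqrt n$ are non-increasing. Suppose that $b_n=O(a_n)\Leftrightarrow b_n'=O(a_n)$ for every regular $(a_n)$. Then $b_n\asymp a_n\Leftrightarrow b_n'\asymp a_n$ for every regular $(a_n)$.
\end{lemma}

\pf Let $b_n'\asymp a_n$. Then $b_n=O(a_n)$, and $b\not\equiv0$ since otherwise $b_n'=O(a_n/n)$. Set
$$\theta_n\;=\;\sup_m\,(b_m/a_m)\,\min(m/n,n/m)^{\beta_1/2}.$$
We have $\theta_m/\theta_n\le\max(m/n,n/m)^{\beta_1/2}$, so $\theta_na_n$ has the order of a regular sequence. Since $b_n\le\theta_na_n$, we get $b_n'=O(\theta_na_n)$, that is $\inf\theta_n>0$. Separating the indices $m\in[n,L^2n]$ from the others gives
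$\theta_{Ln}\le CL^{-\beta_1/2}+C_L\,b_n/a_n$ for every integer $L$. Taking $L$ large, we obtain $\inf b_n/a_n>0$. The other implication is symmetric. \fin

\subsection{Infinitely divisible processes and their jumps}

A {\em configuration} $\omega$ is a finite or countable family of points of $\R^I$, repetitions allowed, such that $\sum_{x\in\omega}x_i^2<\infty$ for every $i$. Unions are taken with multiplicities. We write
$$|f|_\omega^2=\sum_{x\in\omega}f(x)^2,\qquad
\rho_\omega(f)=\sum_{x\in\omega}\min(1,f(x)^2),\qquad
S^\zeta_\omega=\sum_{x\in\omega}\zeta_x\,x .$$
Here the $\zeta_x$ are i.i.d.\ and the last series converges a.s.\ in each coordinate. Three kinds of multipliers $\zeta$ will be used: symmetric signs $\eta$, standard Gaussian variables $g$, and variables $\xi$ uniform on $[-1,1]$.

Let $\nu$ be a measure on $\R^I\setminus\{0\}$, not necessarily symmetric, such that
$$\rho(f)\;=\;\int\min(1,f(x)^2)\,\nu(dx)\;<\;\infty$$
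for all $f\in T$. Such a measure is $\sigma$-finite. We denote by $\Pi_t$ a Poisson process with intensity $t\nu$, and set $\Pi=\Pi_1$. The symmetric infinitely divisible laws on $\R^I$ without Gaussian part are exactly the laws of the vectors $S^\eta_\Pi$; see \cite{Ros}. Since $1-\e^{-y}\ge y/2$ on $[0,1]$, we have $\E\,\e^{-\rho_\Pi(f)}\le\e^{-\rho(f)/2}$, whence
\begin{equation}\label{low}
\pb[\rho_\Pi(f)\le s]\;\le\;\e^{s-\rho(f)/2}.
\end{equation}

The stable case corresponds to {\em $\alpha$-homogeneous} measures: $\nu(rA)=r^{-\alpha}\nu(A)$ for all $r>0$, with $0<\alpha<2$. Then
\begin{equation}\label{scal}
\Pi_t\;\elaw\;t^{1/\alpha}\,\Pi,\qquad S^\zeta_\Pi\;\elaw\;(\E|\zeta|^\alpha)^{1/\alpha}S^\eta_\Pi .
\end{equation}
In particular, every symmetric $\alpha$-stable vector has the law of some $S^g_\Pi$. The usual LePage series $\sum g_j\Gamma_j^{-1/\alpha}V_j$ is of this form.

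\subsection{Concentration functions}

For a configuration $\omega$ and $\ee\ge0$, set
$$Q^\zeta(\omega,\ee)\;=\;\sup_{z\in\R^I}\pb[\|S^\zeta_\omega-z\|\le\ee].$$

\begin{lemma}\label{Q}
The following properties hold for $Q=Q^\zeta$.

\smallskip\noindent
{\em (a)} $Q(\omega\cup\omega',\ee)\le Q(\omega,\ee)$ and $Q(\omega\cup\omega',\ee+\ee')\ge Q(\omega,\ee)\,Q(\omega',\ee')$.

\smallskip\noindent
{\em (b)} If finite configurations $\omega_k$ increase to $\omega$, then $Q(\omega_k,\ee)\downarrow Q(\omega,\ee)$.

\smallskip\noindent
{\em (c)} If $\zeta=\eta$, then $Q(\omega\cup x,\ee)\ge Q(\omega,\ee)/2$.

\smallskip\noindent
{\em (d)} If $\zeta=g$ or $\xi$, the supremum is attained at $z=0$, and $Q$ does not decrease when the points of $\omega$ are multiplied by numbers in $[-1,1]$. Moreover $Q(\omega\cup rx,\ee)\ge r^{-1}Q(\omega\cup x,\ee)$ for $r\ge1$.
\end{lemma}

\pf (a) and (c) follow from independence. For (b), suppose that $\pb[\|S^\zeta_{\omega_k}-z^k\|\le\ee]\ge a>0$ for all $k$. Each coordinate of $S^\zeta_{\omega_k}$ is bounded in $L_2$, so each coordinate of $z^k$ is bounded, and $z^k\to z$ along a subsequence. Balls are closed in $\R^I$, hence $\pb[\|S^\zeta_\omega-z\|\le\ee]\ge a$.

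In (d), for finite $\omega$, the function $z\mapsto\pb[\|S^\zeta_\omega-z\|\le\ee]$ is even, and log-concave by Pr\'ekopa's theorem. It is therefore non-increasing along rays. This gives the first two claims for finite $\omega$, changing one point at a time for the second. They extend to all $\omega$ by the proof of (b), with $z^k=0$. The last claim holds because the density of $r\zeta$ is at least $r^{-1}$ times the density of $\zeta$. \fin

The argument for (b) also shows that $Q$ is upper semi-continuous on $k$-point configurations. Hence $Q(\Pi,\ee)$ is a random variable.

\subsection{Some classical inequalities}

Besides Dudley's entropy bound, we use the following facts. In $\R^k$, $\dist$ is the Euclidean distance and $B$ is the Euclidean unit ball.

\medskip\noindent
(A) {\em Convex concentration} \cite{T1}. If $A\subset\R^k$ is convex, then $\E\dist(\eta,A)^2\le16\log(1/\pb[\eta\in A])$.

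\medskip\noindent
(B) {\em Transport} \cite{T3}. If the law of $Y$ has relative entropy $H$ with respect to that of a standard Gaussian vector $g$, there is a coupling with $\E|Y-g|^2\le2H$. In particular $|\E Y|^2\le2H$.

\medskip\noindent
(C) {\em Sudakov's inequality and its dual} (\cite{LT}, Section 3.3). Let $s>0$. The index set of a centered Gaussian process with expected supremum $w$ is covered by at most $\e^s$ sets of $L_2$-diameter at most $Cw/\sqrt s$. For a norm $N$ on $\R^k$, the ball $B$ is covered by at most $\e^s$ sets of $N$-diameter at most $C\,\E N(g)/\sqrt s$.

\medskip\noindent
(D) {\em Duality of entropy} \cite{AMS}. If a symmetric convex set $A\subset\R^k$ is covered by $M$ translates of $\delta B$, then $B$ is covered by at most $M^C$ translates of $C\delta A^\circ$. Here $A^\circ$ is the polar set and $C$ is universal.

\medskip
From now on, $C$ and $c$ are positive constants which may change at each occurrence. They never depend on $n$. In almost sure statements they may be random.

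\section{Annealed and quenched small deviations for stable processes}

In this section $\nu$ is $\alpha$-homogeneous and $X=S^g_\Pi$. Given $\Pi$, the vector $X$ is Gaussian, with small deviation function
$$\phi_\Pi(\ee)\;=\;-\log\pb[\|X\|\le\ee\mid\Pi]\;=\;-\log Q^g(\Pi,\ee).$$

\begin{theorem}\label{t1}
Let $0<p<\alpha$ and $c_{\alpha,p}=\big(\frac{\alpha+1}{\alpha-p}\big)^{1/\alpha}$. For every $\ee\ge0$,
\begin{equation}\label{expm}
\E\exp\big(p\,\phi_\Pi(c_{\alpha,p}\,\ee)\big)\;\le\;\exp\big(p\,\phi(\ee)\big).
\end{equation}
Moreover $\phi(\ee)\le\E\,\phi_\Pi(\ee)\le\phi(\ee/c_\alpha)$, where $c_\alpha=(1+1/\alpha)^{1/\alpha}$. The same holds with uniform multipliers in place of Gaussian ones.
\end{theorem}

\begin{corollary}\label{conj}
Let $\psi(\ee)=\ee^{-\gamma}L(1/\ee)$ with $\gamma>0$ and $L$ slowly varying. As $\ee\downarrow0$,
$$\phi=O(\psi)\iff\phi_\Pi=O(\psi)\ \mbox{a.s.},\qquad\quad
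\psi=O(\phi)\iff\psi=O(\phi_\Pi)\ \mbox{a.s.}$$
\end{corollary}

We also obtain a formula for $\phi$ in which no rare event appears. With the convention $0/0=0$, set
$$D(s)\;=\;\E\,\sup_{f\in T}\frac{(f(X)-s)_+^2}{|f|_\Pi^2}.$$

\begin{theorem}\label{t2}
For every $\ee>0$,
$$\frac16\sum_{j\ge1}D(2^jc_\alpha\ee)\;\le\;\phi(\ee)\;\le\;8\sum_{j\ge-1}D(2^j\ee).$$
\end{theorem}

\begin{remarks}{\em
(a) Corollary \ref{conj} is Conjecture 5.1 of \cite{ALL}. Two of its four implications are proved there. The new ones are $\Rightarrow$ on the left and $\Leftarrow$ on the right.

\smallskip\noindent
(b) Through Theorem \ref{t1}, any characterization of Gaussian small deviations applies to stable vectors, in particular that of \cite{Mo}. Proposition \ref{gauss} below is in the spirit of \cite{Mo}. We prove it because its additive form can be averaged over $\Pi$.}
\end{remarks}

\subsection{A reverse H\"older inequality}

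The next proposition bounds a negative moment by the first moment, at the price of thinning. It resembles Borell's reverse hypercontractivity \cite{Bo}. A direct hypercontractive inequality for decreasing Poisson functionals can be found in \cite{NPY}.

\begin{prop}\label{rev}
Let $F$ be a measurable function from configurations to $[0,1]$. Assume that $F$ does not increase when points are added, and that $F(\omega_k)\downarrow F(\omega)$ when finite $\omega_k$ increase to $\omega$. Set $u_t(\omega)=\E F(\omega\cup\Pi_t)$ and let $p,\tau>0$. Suppose that for every $t\in[0,1]$ and every finite $\omega$ with $u_t(\omega)>0$, the function $\lambda(x)=u_t(\omega\cup x)/u_t(\omega)$ satisfies
\begin{equation}\label{one}
\tau\int(\lambda^{-p}-1)\,d\nu\;\le\;p\int(1-\lambda)\,d\nu .
\end{equation}
Then $\E[F(\Pi_\tau)^{-p}]\le(\E F(\Pi))^{-p}$.
\end{prop}

\pf Let $A_k$ be sets of finite $\nu$-measure increasing to $\R^I\setminus\{0\}$. For finite $\omega$, set $u^k_t(\omega)=\E F(\omega\cup\Pi_t|_{A_k})$, so that $u^k_t\downarrow u_t$. Kolmogorov's equation gives, for $s<t$,
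$$u^k_s(\omega)-u^k_t(\omega)\;=\;\int_s^t\int_{A_k}\big(u^k_r(\omega)-u^k_r(\omega\cup x)\big)\,\nu(dx)\,dr .$$
The integrand is non-negative. By Fatou's lemma, the same relation holds for $u$ and the whole measure $\nu$, with $\ge$ instead of $=$. Hence $-\partial_tu_t(\omega)\ge u_t(\omega)\int(1-\lambda)\,d\nu$ for almost every $t$ such that $u_t(\omega)>0$.

Fix $k$ and set $\mu=\tau\nu|_{A_k}$, $m=\mu(A_k)$ and $w_t=u_t^{-p}$. For these values of $t$, (\ref{one}) yields
$$\partial_tw_t(\omega)\;\ge\;p\,w_t(\omega)\int(1-\lambda)\,d\nu\;\ge\;\int w_t(\omega\cup x)\,\mu(dx)-m\,w_t(\omega).$$
The function $t\mapsto\e^{mt}w_t(\omega)$ is non-decreasing, so its increments dominate the integral of its derivative. Therefore
$$\e^{mt}w_t(\omega)\;\ge\;F(\omega)^{-p}+\int_0^t\int\e^{ms}w_s(\omega\cup x)\,\mu(dx)\,ds ,$$
and this is trivially true if $w_t(\omega)=\infty$. Iterating from $\omega=\emptyset$ and $t=1$, we get
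$$w_1(\emptyset)\;\ge\;\e^{-m}\sum_{j\ge0}\frac1{j!}\int F(\{x^1,\ldots,x^j\})^{-p}\,d\mu^{\otimes j}
\;=\;\E\big[F(\Pi_\tau|_{A_k})^{-p}\big].$$
We conclude by monotone convergence as $k\to\infty$. \fin

\subsection{Proof of Theorem \ref{t1} and Corollary \ref{conj}}

Take $F=Q^\zeta(\cdot,\ee)$ with $\zeta=g$ or $\xi$, so that $\E F(\Pi)=\pb[\|S^\zeta_\Pi\|\le\ee]$. The inequalities of Lemma \ref{Q} are preserved by averaging over $\Pi_t$. Thus $\lambda\le1$, and $\lambda(rx)\ge\lambda(x)/r$ for $r\ge1$.

Set $V(s)=\nu(\lambda<s)$ for $0<s<1$. Since $\{\lambda<s/r\}\subset r\{\lambda<s\}$, homogeneity gives $V(s/r)\le r^{-\alpha}V(s)$. In other words, $s^{-\alpha}V(s)$ is non-decreasing. We apply Chebyshev's integral inequality to this function and to the decreasing function $s^{-p-1}$, under the measure $s^\alpha ds$ on $(0,1)$:
$$\int(\lambda^{-p}-1)\,d\nu\;=\;p\int_0^1\frac{V(s)}{s^{p+1}}\,ds\;\le\;p\,\frac{\alpha+1}{\alpha-p}\int_0^1V(s)\,ds
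\;=\;p\,\frac{\alpha+1}{\alpha-p}\int(1-\lambda)\,d\nu .$$
So (\ref{one}) holds with $\tau=(\alpha-p)/(\alpha+1)$. By (\ref{scal}), $F(\Pi_\tau)\elaw Q^\zeta(\Pi,\tau^{-1/\alpha}\ee)$, and Proposition \ref{rev} gives (\ref{expm}).

Jensen's inequality now gives $\phi(\ee)\le\E\phi_\Pi(\ee)$ and $\E\phi_\Pi(c_{\alpha,p}\ee)\le\phi(\ee)$. As $p\downarrow0$ we have $c_{\alpha,p}\downarrow c_\alpha$, and right-continuity and monotone convergence finish the proof of the theorem.

For the corollary, take $p=\alpha/2$. Apply Markov's inequality to (\ref{expm}) and to $\E\,\e^{-\phi_\Pi}=\e^{-\phi}$, and then the Borel--Cantelli lemma. Almost surely, for all large $k$,
$$\phi_\Pi(c_{\alpha,p}2^{-k})-k\;\le\;\phi(2^{-k})\;\le\;\phi_\Pi(2^{-k})+k .$$
Since $k=o(\psi(2^{-k}))$, the four implications follow by monotonicity and regular variation. \fin

\subsection{Proof of Theorem \ref{t2}}

We use a discrete version of the representation of relative entropy by a drift, due to F\"ollmer; see \cite{Le}.

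\begin{prop}\label{gauss}
Let $K\subset\R^k$ be closed, convex and symmetric, with non-empty interior, and let $\Delta(s)=\E\dist(g,sK)^2$. Then
$$\frac16\sum_{j\ge1}\Delta(2^j)\;\le\;-\log\pb[g\in K]\;\le\;8\sum_{j\ge-1}\Delta(2^j).$$
\end{prop}

\pf Let $g_j$ be independent copies of $g$. For the upper bound, take $\sigma_j=\sigma_04^{-j}$, $j\ge0$, with $\sum\sigma_j^2=1$. Let $g_j-h_j$ be the point of $2^{j-1}K$ nearest to $g_j$. Set $g_0'=g_0$ and $g_{j+1}'=g_{j+1}-4h_j$. Then
$$\sum_{j\ge0}\sigma_jg_j'\;=\;\sum_{j\ge0}\sigma_j(g_j-h_j)\;\in\;\sigma_0K\;\subset\;K .$$
The vector $h_j$ is a function of $g_0',\ldots,g_j'$. By the chain rule, the law of $(g_j')$ has relative entropy $8\sum_{j\ge0}\E|h_j|^2=8\sum_{j\ge-1}\Delta(2^j)$ with respect to the law of $(g_j)$. A law carried by an event of probability $\pb[g\in K]$ has relative entropy at least $-\log\pb[g\in K]$. This proves the upper bound.

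For the lower bound, take instead $\sigma_j=\sqrt3\,2^{-j}$, $j\ge1$. Let $\pb^*$ be the probability conditioned on $\sum\sigma_jg_j\in K$. Let $H_j$ be the mean relative entropy, under $\pb^*$, of the law of $g_j$ given $g_1,\ldots,g_{j-1}$, and let $m_j$ be the mean of this law. The chain rule and (B) give
$$\sum_jH_j\le-\log\pb[g\in K],\qquad\E^*|m_j|^2\le2H_j .$$
Set $R_j=\sum_{i>j}\sigma_ig_i$. The vector $g_{j+1}-4^j\sigma_{j+1}R_j$ is centered and independent of $(g_1,\ldots,g_j,R_j)$ under $\pb$, hence also under $\pb^*$. Thus $\E^*[R_j\mid g_1,\ldots,g_j]=\frac23\sigma_jm_{j+1}$. By convexity,
$$z_j+g_j+\tfrac23m_{j+1}\;\in\;\sigma_j^{-1}K\;\subset\;2^jK,\qquad\mbox{where } z_j=\sigma_j^{-1}\sum_{i<j}\sigma_ig_i .$$
Given $g_1,\ldots,g_{j-1}$, couple $g_j$ with a standard Gaussian vector $\tilde g$ as in (B). The function $z\mapsto\E\dist(z+g,2^jK)^2$ is even and convex, so it is minimal at $0$. Hence
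$$\Delta(2^j)\;\le\;\E^*\dist(z_j+\tilde g,2^jK)^2\;\le\;4H_j+\tfrac{16}9H_{j+1}.$$
It remains to sum over $j$. \fin

Suppose that $I$ is finite and fix $\Pi$. Then $T$ spans a finite-dimensional Euclidean space for $|\cdot|_\Pi$, and $f(X)=\langle f,g\rangle$ for a standard Gaussian vector $g$ of this space. By separation of convex sets,
$$\dist(g,sT^\circ)\;=\;\sup_{f\in T}\,(f(X)-s)_+/|f|_\Pi .$$
Apply Proposition \ref{gauss} to $K=\ee T^\circ$ and average over $\Pi$:
$$\frac16\sum_{j\ge1}D(2^j\ee)\;\le\;\E\,\phi_\Pi(\ee)\;\le\;8\sum_{j\ge-1}D(2^j\ee).$$
This extends to countable $I$ by monotone convergence in all three terms. Theorem \ref{t1} completes the proof. \fin

\section{Metric entropy: the rate for infinitely divisible processes}

In this section $\nu$ is arbitrary and $X=S^\eta_\Pi$. We write $\Pi(|f|>3)$ for the number of points $x\in\Pi$ with $|f(x)|>3$.

\begin{theorem}\label{t3}
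Suppose that $\|X\|<\infty$ a.s. Let $(a_n)$ be regular and set $T_n=(n/a_n)T$. The following are equivalent.

\smallskip\noindent
{\em (i)} $q_n(X)=O(a_n)$.

\smallskip\noindent
{\em (ii)} $e_n(T,|\cdot|_\Pi)=O(a_n/\sqrt n)$ a.s.

\smallskip\noindent
{\em (iii)} Both of the following conditions hold:

\smallskip
{\em (E)} $T_n$ is covered by $\e^{O(n)}$ sets on each of which $\rho(f-f')\le Cn$;

\smallskip
{\em (J)} $\displaystyle\sup_{f\in T_n}\big(\Pi(|f|>3)-4\,\nu(|f|\ge1)\big)=O(n)$ a.s.

\smallskip\noindent
Furthermore,
\begin{equation}\label{two}
q_n(X)\asymp a_n\quad\Longleftrightarrow\quad e_n(T,|\cdot|_\Pi)\asymp a_n/\sqrt n\quad\mbox{a.s.}
\end{equation}
\end{theorem}

\begin{remarks}{\em
(a) In the stable case, $\rho(f)^{1/\alpha}$ is proportional to the scale parameter of $f(X)$. Then (E) reads $e_n(T,L_\alpha)=O(n^{1/\alpha-1}a_n)$, which is the necessary condition of \cite{LL2} \cite{Au}. Condition (J) involves no cancellation. It says that no functional of $T$ sees many more jumps of size $a_n/n$ or larger than it does on average.

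\smallskip\noindent
(b) A Gaussian part causes no difficulty. Let $Y=X+G$, with $G$ centered Gaussian and independent of $X$. Then $q_{2n}(Y)\le q_n(X)+q_n(G)$. Conversely $q_n(G)\le q_n(Y)$ by Anderson's inequality, and $q_{4n}(X)\le2q_n(Y)$ by (\ref{sq}) below, since $\E Q^\eta(\Pi,\ee)\ge\pb[\|Y\|\le\ee]$. So the two parts can be treated separately.}
\end{remarks}

The proof has two steps. We first freeze the jumps, and then study Rademacher series with deterministic coefficients.

\subsection{Freezing the jumps}

Here $Q=Q^\eta$. Set $\hat q_n(\omega)=\inf\{\ee:\ Q(\omega,\ee)\ge\e^{-n}\}$.

\begin{prop}\label{freeze}
Almost surely, for all large $n$,
$$\hat q_{3n}(\Pi)\le2q_n(X)\qquad\mbox{and}\qquad q_{6n}(X)\le2\hat q_n(\Pi).$$
\end{prop}

\pf For $F=Q(\cdot,\ee)$, Lemma \ref{Q}(c) gives $1/2\le\lambda\le1$. So (\ref{one}) holds with $p=1$ and $\tau=1/2$. Split $\Pi$ into two independent copies of $\Pi_{1/2}$. By Lemma \ref{Q}(a) and Proposition \ref{rev},
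$$\E[Q(\Pi,2\ee)^{-1}]\;\le\;\big(\E[Q(\Pi_{1/2},\ee)^{-1}]\big)^2\;\le\;(\E Q(\Pi,\ee))^{-2}\;\le\;\pb[\|X\|\le\ee]^{-2}.$$
With $\ee=q_n(X)$, Markov's inequality gives $\pb[\hat q_{3n}(\Pi)>2q_n(X)]\le\e^{-n}$.

Next let $\Lambda=\Pi\cup\Pi'$, where $\Pi'$ is an independent copy of $\Pi$, and let $\eta,\eta'$ be independent families of signs. By thinning, $\frac12(S^\eta_\Lambda-S^{\eta'}_\Lambda)\elaw X$. This vector has norm at most $2\ee$ when both series lie in the same ball of radius $2\ee$. Hence
\begin{equation}\label{sq}
\pb[\|X\|\le2\ee]\;\ge\;\E[Q(\Lambda,2\ee)^2]\;\ge\;\big(\E[Q(\Pi,\ee)^2]\big)^2 .
\end{equation}
If $2\ee<q_{6n}(X)$, it follows that $\pb[Q(\Pi,\ee)\ge\e^{-n}]\le\e^{2n}\e^{-3n}$. Thus $\pb[2\hat q_n(\Pi)<q_{6n}(X)]\le\e^{-n}$, and the Borel--Cantelli lemma applies. \fin

\subsection{A Kuelbs--Li theorem for Rademacher series}

For a finite configuration $\sigma$, set $K_\sigma(s)=\{y\in\R^\sigma:\ \|\sum_{x\in\sigma}y_xx\|\le s\}$. If $f$ is identified with $(f(x))_{x\in\sigma}$, then $K_\sigma(s)=sT^\circ$.

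\begin{prop}\label{rad}
Let $\omega$ be a configuration with $\|S^\eta_\omega\|<\infty$ a.s. Let $(a_n)$ be regular and $\delta_n=a_n/\sqrt n$. The following are equivalent.

\smallskip\noindent
{\em (a)} $\hat q_n(\omega)=O(a_n)$.

\smallskip\noindent
{\em (b)} There are $C,n_0$ such that $\E\dist(\eta,K_\sigma(Ca_n))^2\le Cn$ for all $n\ge n_0$ and all finite $\sigma\subset\omega$.

\smallskip\noindent
{\em (c)} $\E\sup\{f(S^g_\omega):\ f\in T,\ |f|_\omega\le\delta_n\}=O(a_n)$.

\smallskip\noindent
{\em (d)} $e_n(T,|\cdot|_\omega)=O(\delta_n)$.

\smallskip\noindent
{\em (e)} $T_n$ is covered by $\e^{O(n)}$ sets on each of which $\rho_\omega(f-f')\le Cn$.
\end{prop}

\pf Throughout, $n$ is large and the constants do not depend on $\sigma$. The set $T$ is bounded for $|\cdot|_\omega$, because $\pb[|f(S^\eta_\omega)|\ge|f|_\omega/2]\ge3/16$ by the Paley--Zygmund inequality.

\medskip\noindent
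(a)$\Rightarrow$(b). By Lemma \ref{Q}(a), some convex set $A=\{y:\|\sum y_xx-z\|\le Ca_n\}\subset\R^\sigma$ satisfies $\pb[\eta\in A]\ge\e^{-n}$. Since $\frac12(A-A)\subset K_\sigma(Ca_n)$, we have
$$2\dist(\eta,K_\sigma(Ca_n))\;\le\;\dist(\eta,A)+\dist(-\eta,A).$$
Now use (A).

\medskip\noindent
(b)$\Rightarrow$(c). Gaussian and Rademacher averages are not comparable in general, and we need (b) at all scales $m\ge n$. Fix $\sigma$ and consider the semi-norm
$$N(y)\;=\;\sup\{\langle y,f\rangle:\ f\in T,\ |f|_\sigma\le\delta_n\},\qquad y\in\R^\sigma .$$
Let $\eta-h(\eta)$ be the point of $K_\sigma(Ca_m)$ nearest to $\eta$. The function $h$ is odd, and $\E|h|^2\le Cm$. Let $J\subset\sigma$ contain each point independently with probability $p>0$, independently of $\eta$. Set $\bar h=\E[h\mid J,\eta\Un_J]$. By convexity, $\eta\Un_J-\bar h\in K_\sigma(Ca_m)$. The Walsh expansion of $h$ has no constant term, so
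$$\E|\bar h|^2\;=\;\sum_{\emptyset\ne A\subset\sigma}p^{\#A}\,|\hat h(A)|^2\;\le\;Cpm .$$
Choosing $m=\lceil n/\sqrt p\,\rceil$, we get
$$\E N(\eta\Un_J)\;\le\;Ca_m+C\delta_n\sqrt{pm}\;\le\;Ca_n\,(p^{\beta_1/2}+p^{1/4}).$$
Now write $g_x=\int_0^\infty\eta_x\Un_{\{|g_x|>s\}}\,ds$, where $\eta_x$ is the sign of $g_x$. We apply the last bound with $p=\pb[|g_x|>s]$ and integrate in $s$. This gives $\E N(g)\le Ca_n$. Since $|f|_\sigma\le|f|_\omega$, (c) follows from Fatou's lemma as $\sigma\uparrow\omega$.

\medskip\noindent
(c)$\Rightarrow$(d). Let $L_n=\{f\in T:|f|_\omega\le\delta_n\}$. A subset of $T$ of diameter at most $\delta_n$ lies in a translate of $2L_n$. By (C) and regularity, it can be cut into $\e^{Cn}$ sets of diameter at most $\delta_{2n}$. Also $T$ lies in a multiple of $L_{n_0}$, so it is totally bounded. By induction along $n=2^kn_0$, the set $T$ is covered by $\e^{O(n)}$ sets of diameter at most $\delta_n$. Regularity gives (d).

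\medskip\noindent
(d)$\Rightarrow$(e). This is clear, since $\rho_\omega(f)\le|f|_\omega^2$.

\medskip\noindent
(e)$\Rightarrow$(b). We use chaining with truncation, as in \cite{T4}, Section 9.2. Fix $\sigma$. Set $n_l=2^ln$ and $r_l=a_{n_l}/n_l$, so that $r_{l+1}\le r_l/2$. Let $f\in T$ with $|f|_\sigma\le\delta_n$, and put $\pi_0f=0$. For $l\ge1$, (e) provides $\pi_lf\in T$ taking at most $\e^{Cn_l}$ values, in such a way that
\begin{equation}\label{pil}
\rho_\sigma\big((f-\pi_lf)/r_l\big)\;\le\;Cn_l\qquad\mbox{for all } l\ge0 .
\end{equation}
Set $d_l=\pi_{l+1}f-\pi_lf$ and $v_l(x)=d_l(x)\Un_{\{|d_l(x)|\le2r_l\}}$. As $f$ varies, the vector $v_l\in\R^\sigma$ takes at most $\e^{Cn_l}$ values. By (\ref{pil}), $|v_l|^2\le4r_l^2\rho_\sigma(d_l/r_l)\le Cr_l^2n_l$. The subgaussian maximal inequality gives
$$\E\sup_f\,\langle\eta,v_l\rangle\;\le\;Cr_ln_l\;=\;Ca_{n_l}.$$

We bound the remainder $w=f-\sum_lv_l$ in $\ell_1$. For $x\in\sigma$, let $l(x)$ be the first $l$ such that $|f(x)-\pi_lf(x)|>r_l$.
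\begin{itemize}
\item If there is no such $l$, nothing is truncated at $x$, and $w(x)=0$.
\item If $l(x)=0$, then $|w(x)|\le|f(x)|+4r_0\le5f(x)^2/r_0$. These points contribute at most $5\delta_n^2/r_0=5a_n$.
\item If $l(x)=l\ge1$, then $\sum_{i\le l-2}v_i(x)=\pi_{l-1}f(x)$. Hence $|w(x)|\le r_{l-1}+2\sum_{i\ge l-1}r_i\le5r_{l-1}$. By (\ref{pil}) there are at most $Cn_l$ such points, and they contribute at most $Ca_{n_{l-1}}$.
\end{itemize}
Summing over $l$, we obtain $\E N(\eta)\le Ca_n$. As $N$ is the support function of an intersection,
$$N(y)\;=\;\inf_{y'\in\R^\sigma}\Big(\Big\|\sum y_x'x\Big\|+\delta_n|y-y'|\Big).$$
So, with probability at least $1/2$, $\eta$ belongs to the convex set $K_\sigma(Ca_n)+C\sqrt n\,B$. Applying (A) to this set gives (b).

\medskip\noindent
(b) and (d)$\Rightarrow$(a). By (b), $\eta\in K_\sigma(Ca_n)+C\sqrt n\,B$ with probability at least $1/2$. By (d) and (D), the ball $\sqrt n\,B$ is covered by $\e^{Cn}$ translates of $K_\sigma(Ca_n)$. Enlarging $C$, some translate of $K_\sigma(Ca_n)$ therefore has probability at least $\e^{-Cn}$. Thus $Q(\sigma,Ca_n)\ge\e^{-Cn}$, and (a) follows from Lemma \ref{Q}(b) and regularity. \fin

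\subsection{Proof of Theorem \ref{t3}}

Almost every $\Pi$ satisfies the conclusion of Proposition \ref{freeze} and, by Fubini's theorem, the hypothesis of Proposition \ref{rad}. For such a $\Pi$ and for all regular sequences simultaneously,
$$q_n(X)=O(a_n)\iff\hat q_n(\Pi)=O(a_n)\iff\sqrt n\,e_n(T,|\cdot|_\Pi)=O(a_n).$$
This proves (i)$\Leftrightarrow$(ii), and Lemma \ref{env} gives (\ref{two}).

\medskip\noindent
(iii)$\Rightarrow$(ii). Let $f,f'$ lie in one of the sets given by (E), and put $h=(f-f')/2$. Then $\rho(h)\le Cn$, and $2^lh\in T_{2^ln}$ for all $l\ge0$. For real $y$,
$$\min(1,y^2)\le36\sum_{l\ge0}4^{-l}\Un_{\{2^l|y|>3\}},\qquad
\sum_{l\ge0}4^{-l}\Un_{\{2^l|y|\ge1\}}\le\tfrac43\min(1,y^2).$$
By (J), a.s.\ for large $n$ and all such $h$,
$$\rho_\Pi(h)\;\le\;36\sum_{l\ge0}4^{-l}\big(4\nu(2^l|h|\ge1)+C2^ln\big)\;\le\;C(\rho(h)+n)\;\le\;Cn .$$
Since $\rho_\Pi(2h)\le4\rho_\Pi(h)$, condition (e) of Proposition \ref{rad} holds.

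\medskip\noindent
(ii)$\Rightarrow$(E). This is the argument of Marcus and Pisier \cite{MP}, as used in \cite{LL2}. There is a non-random $C$ such that, for large $n$ and with probability at least $1/2$, $T_n$ is covered by $\e^n$ sets on which $\rho_\Pi(f-f')\le Cn$. Suppose that $T_n$ contains $M=\lfloor\e^n\rfloor+1$ elements with $\rho(f-f')>Kn$ for each pair. On the above event, two of them lie in the same set. So (\ref{low}) gives $1/2\le M^2\e^{Cn-Kn/2}$, which is false for large $K$. A maximal separated family thus has at most $\e^n$ elements. Since $\sqrt\rho$ is subadditive, this proves (E).

\medskip\noindent
(ii)$\Rightarrow$(J). We symmetrize as in \cite{VC}. Let $\Lambda=\Pi\cup\Pi'$ as above. Intersecting two coverings shows that $e_{2n}(T,|\cdot|_\Lambda)=O(a_n/\sqrt n)$ a.s. Fix such a $\Lambda$. Choose a $C\sqrt n$-net ${\cal N}_n$ of $T_n$ for $|\cdot|_\Lambda$, with at most $\e^{2n}$ elements.

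Given $\Lambda$, the points are assigned to $\Pi$ or $\Pi'$ by fair coins. Since $\frac12(\frac32+\frac49)<1$, every finite $A\subset\Lambda$ satisfies $\E\,(3/2)^{\Pi(A)-2\Pi'(A)}\le1$. The series $\sum\e^{2n}(3/2)^{-8n}$ converges. Hence a.s., for large $n$,
$$\Pi(|f'|>2)\;\le\;2\,\Pi'(|f'|>2)+8n\qquad\mbox{for all } f'\in{\cal N}_n .$$
An element of $T_n$ differs from its approximation in ${\cal N}_n$ by more than $1$ at no more than $Cn$ points of $\Lambda$. Therefore a.s., for large $n$,
\begin{equation}\label{ghost}
\Pi(|f|>3)\;\le\;2\,\Pi'(|f|\ge1)+Cn\qquad\mbox{for all } f\in T_n .
\end{equation}

Now fix $\Pi$ such that (\ref{ghost}) holds for almost every $\Pi'$. If the bound in (J) failed, there would be $n_i\to\infty$ and $f_i\in T_{n_i}$ with $\Pi(|f_i|>3)\ge4\nu(|f_i|\ge1)+i\,n_i$. Each event $\{\Pi'(|f_i|\ge1)\le2\nu(|f_i|\ge1)\}$ has probability at least $1/2$. So infinitely many of them occur with probability at least $1/2$, contradicting (\ref{ghost}). \fin

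\section{Skewness: the rate for non-symmetric stable processes}

It is suggested in \cite{LS}, Section 7, that symmetry should be inessential for fractional processes, subordinators apart. For regular rates and $\alpha\neq1$, this is a general fact.

Let $\nu$ be $\alpha$-homogeneous with $\alpha\ne1$, and set $\check\nu(A)=\nu(-A)$. The strictly stable vector with L\'evy measure $\nu$ is given, coordinatewise, by
$$X=\sum_{x\in\Pi}x\quad(\alpha<1),\qquad X=\int x\,(\Pi-\nu)(dx)\quad(\alpha>1).$$
We compare it with the symmetric vector $\tilde X=S^\eta_\Pi$.

\begin{theorem}\label{t4}
Let $\|X\|<\infty$ a.s. Suppose that $1<\alpha<2$, or that $\alpha<1$ and $\nu\ge\theta\check\nu$ for some $\theta>0$. For every regular $(a_n)$,
$$q_n(X)=O(a_n)\iff q_n(\tilde X)=O(a_n),\qquad q_n(X)\asymp a_n\iff q_n(\tilde X)\asymp a_n .$$
Consequently, Theorem \ref{t3} holds for $X$.
\end{theorem}

For $\alpha<1$, the assumption is satisfied by all integrals of deterministic kernels against a strictly stable L\'evy process having jumps of both signs. It cannot be dropped. Under the supremum norm, a stable subordinator has rate $\gamma=\alpha/(1-\alpha)$, whereas the symmetric process has rate $\alpha$.

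\subsection{Proof of Theorem \ref{t4}}

If $X'$ is an independent copy of $X$, then $X-X'\elaw2^{1/\alpha}\tilde X$. Hence $q_{2n}(\tilde X)\le2q_n(X)$. By Lemma \ref{env}, it remains to deduce $q_n(X)=O(a_n)$ from $q_n(\tilde X)=O(a_n)$.

The idea is to rescale $X$ by conditionally symmetric steps. Attach to each point $x$ independent variables $\xi^0_x,\xi^1_x,\ldots$, uniform on $[-1,1]$, and set
$$W^l_x=\prod_{i=1}^l(1+\xi^i_x)\in[0,2^l],\qquad b^\alpha=\E(1+\xi)^\alpha=\frac{2^\alpha}{1+\alpha}.$$
Notice that $b>1$ if $\alpha>1$, and $b<1$ if $\alpha<1$.

Suppose first that $\alpha>1$. The points $W^l_x\,x$ form a Poisson process with intensity $b^{\alpha l}\nu$. By linearity of compensated Poisson integrals, their compensated sum is
$$X+S_1+\cdots+S_l\;\elaw\;b^lX,\qquad\mbox{where } S_i=\sum_{x\in\Pi}\xi^i_x\,W^{i-1}_x\,x .$$
Let $s=c_{\alpha,1}\,q_n(\tilde X)$ and $G=Q^\xi(\Pi,s)$. Theorem \ref{t1} with $p=1$, together with (\ref{scal}), gives $\E[G^{-1}]\le\e^n$. Given $\Pi$ and $\xi^1,\ldots,\xi^{i-1}$, the probability that $\|S_i\|\le2^{i-1}s$ is at least $G$, by Lemma \ref{Q}(d). The event $A=\{\|X\|\le q_n(X)\}$ depends only on $\Pi$. Successive conditioning and H\"older's inequality yield
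$$\pb\big[b^l\|X\|\le q_n(X)+2^ls\big]\;\ge\;\E[\Un_AG^l]\;\ge\;\frac{\pb[A]^{l+1}}{(\E[G^{-1}])^l}\;\ge\;\e^{-(2l+1)n}.$$
With $L=2l+1$, this means that
$$q_{Ln}(X)\;\le\;b^{-l}q_n(X)+C_l\,a_n .$$
The gain $b^{-l}$ is exponential in $l$, while $a_n/a_{Ln}\le CL^{\beta_2}$ is polynomial. So we can fix $l$ such that $b^{-l}a_n\le a_{Ln}/2$ for all $n$. The ratios $y_k=q_{L^k}(X)/a_{L^k}$ then satisfy $y_{k+1}\le y_k/2+C$. They are bounded, and $q_n(X)=O(a_n)$.

Suppose now that $\alpha<1$. Choose $l\ge1$ with $\vartheta=b^{\alpha l}\le\theta$. Let $\Pi^0$ be a Poisson process with intensity $\nu_0=\nu-\vartheta\check\nu\ge0$. Multiply its point $x$ by $\xi^0_x$ if $\xi^0_x>0$, and by $\xi^0_xW^l_x$ otherwise. The new intensity is proportional to $\nu_0+\vartheta\check\nu_0=(1-\vartheta^2)\nu$. Hence the sum of the new points has the law of a positive multiple of $X$. This sum equals
$$\sum_{x\in\Pi^0}\xi^0_x\,x\;+\;\sum_{i=1}^l\sum_{x\in\Pi^0}\xi^i_x\,\big(\xi^0_x\Un_{\{\xi^0_x<0\}}W^{i-1}_x\big)\,x .$$
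By successive conditioning and Jensen's inequality, for every $s\ge0$,
$$\pb[\|X\|\le Cs]\;\ge\;\E\big[Q^\xi(\Pi^0,s)^{l+1}\big]\;\ge\;\pb\big[\|S^\xi_{\Pi^0}\|\le s\big]^{l+1}.$$
Since $\nu_0+\check\nu_0=(1-\vartheta)(\nu+\check\nu)$, the vector $S^\xi_{\Pi^0}$ has the law of a multiple of $\tilde X$. Thus $q_{(l+1)n}(X)\le Cq_n(\tilde X)$. \fin

\section{Examples: L\'evy sheets}

Let $d\ge2$ and let $\mu$ be a L\'evy measure on $\R$. Let $(y_j,v_j)$ be the points of a Poisson process on $\R\times[0,1]^d$ with intensity $\mu(dy)\,dv$. The symmetric L\'evy sheet is
$$Z(t)\;=\;\sum_j\eta_j\,y_j\,\Un_{\{v_j\le t\}},\qquad t\in[0,1]^d,$$
the order being coordinatewise. We take its right-continuous version, which is a.s.\ bounded. Set
$$U(r)=\int\min(1,y^2/r^2)\,\mu(dy),\qquad
\kappa=\left\{\begin{array}{ll}d-1&\mbox{if }1\le p<\infty,\\ d-1/2&\mbox{if }p=\infty.\end{array}\right.$$

\begin{theorem}\label{t5}
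Suppose that $U$ is regularly varying at $0$ with negative index. For $1\le p\le\infty$, as $\ee\downarrow0$,
$$-\log\pb[\|Z\|_p\le\ee]\;\asymp\;U\big(\ee\,|\log\ee|^{-\kappa}\big).$$
\end{theorem}

For one-parameter L\'evy processes under the supremum norm, the rate was found by Aurzada and Dereich \cite{AD}. For $\alpha$-stable sheets, Theorem \ref{t5} gives the following table. By Theorem \ref{t4}, it also holds for every strictly stable sheet with $\alpha>1$, and for those with $\alpha<1$ having jumps of both signs.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|}
\hline
$\|\cdot\|$ & order of $\phi(\ee)$\\
\hline\hline
Supremum & $\ee^{-\alpha}|\log\ee|^{\alpha(d-1/2)}$\\
\hline
$L_p$, $1\le p<\infty$ & $\ee^{-\alpha}|\log\ee|^{\alpha(d-1)}$\\
\hline
\end{tabular}
\end{center}

If $p=\infty$, we take as coordinates the values at the rational points of $[0,1)^d$. If $p<\infty$, we take the integrals against a norming sequence in the dual unit ball. A functional given by a signed measure $\lambda$ is identified with the function $f(v)=\lambda\{t:t\ge v\}$. Then $T$ is a set of bounded functions on the cube, and
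$$|f|_\Pi^2=\sum_jy_j^2f(v_j)^2,\qquad\rho(f)=\int U(1/|f(v)|)\,dv .$$
Define $r_n$ by $U(r_n)=n$, and choose a regular sequence $a_n\asymp r_n(\log n)^\kappa$. Theorem \ref{t5} amounts to $q_n(Z)\asymp a_n$. By (\ref{two}), it suffices to prove
\begin{equation}\label{goal}
e_n(T,|\cdot|_\Pi)\;\asymp\;a_n/\sqrt n\qquad\mbox{a.s.}
\end{equation}

\subsection{Upper bound for the random entropy}

We check condition (c) of Proposition \ref{rad}. Let $m$ be the largest integer with $2^mm^{d-1}\le n$. There are at most $Cn$ dyadic boxes of volume at least $2^{-m}$; call them {\em large}.

Consider a dyadic cube $[t^-,t^+)$ of side $2^{-m}$. The binary expansions of the coordinates split $[0,t^-)$ into dyadic boxes, at most one of each shape. Let $A$ be the union of the large ones, and let $R=[0,t^+]\setminus A$. Its volume satisfies
$$|R|\;\le\;d\,2^{-m}+\sum_{l>m}(l+1)^{d-1}2^{-l}\;\le\;Cm^{2d-2}/n .$$

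Introduce the random measure $\Xi=\sum_{|y_j|\le r_n}(y_j/r_n)^2\delta_{v_j}$. For every Borel set $E$ we have $\E\,\e^{\Xi(E)}\le\e^{2n|E|}$. In particular $\Xi(R)>2n|R|+m^2$ with probability at most $\e^{-m^2}$. The number of jumps with $|y_j|>r_n$ is Poisson with mean at most $n$. Since $d\ge2$, the Borel--Cantelli lemma shows that a.s., for large $n$ and all $2^{dm}$ sets $R$,
$$\#\{j:|y_j|>r_n\}\le3n,\qquad\Xi([0,1]^d)\le3n,\qquad\Xi(R)\le Cm^{2d-2}.$$

Fix such a configuration. Let $V\subset\ell_2$ be spanned by the unit vectors of the indices $j$ with $|y_j|>r_n$, and by the vectors $(y_j\Un_E(v_j))_j$, where $E$ is a large box. Then $\dim V\le Cn$. Let $k_t$ be the projection of $(y_j\Un_{\{v_j\le t\}})_j$ onto $V^\perp$, and set $Y_t=\langle g,k_t\rangle$ for $t\in[0,1)^d$. By construction,
$$\E Y_t^2\le Cr_n^2m^{2d-2},\qquad\E(Y_t-Y_s)^2\le r_n^2\sum_{i=1}^d|F_i(t_i)-F_i(s_i)|,$$
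where the $F_i$ are the marginal distribution functions of $\Xi$. They take values in $[0,3n]$. Hence, in the metric of $Y$, the cube is covered by $(1+3dn/\delta^2)^d$ sets of diameter at most $r_n\delta$.

The variance bound for $p<\infty$, and Dudley's bound for $p=\infty$, now give $\E\|Y\|_p\le Cr_nm^\kappa\le Ca_n$. Decomposing $f$ along $V$ and $V^\perp$, we see that the expectation in (c) is at most
$$\frac{a_n}{\sqrt n}\sqrt{\dim V}+\E\|Y\|_p\;\le\;Ca_n .$$
This proves the upper bound in (\ref{goal}).

\subsection{Two deterministic entropy estimates}

Set $b_n=n^{-1}(\log n)^\kappa$. Below, $L_2$, $L_3$ and $L_4$ refer to Lebesgue measure on the cube. The first half of the next lemma is proved by the usual method for classes of mixed smoothness; compare \cite{DKLL}.

\begin{lemma}\label{L3}
We have $e_n(T,L_3)=O(b_n)$ and $e_n(T,L_2)\asymp b_n$.
\end{lemma}

\pf In one variable, give level $0$ to the constant function, and level $k\ge1$ to the normalized Haar functions supported by intervals of length $2^{1-k}$. Let $V_m$ be spanned by the tensor products $h$ whose levels add up to $m$, and let $P_m$ be the orthogonal projection onto $V_m$. Then
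$$\sum_hh(v)^2\;=\;\dim V_m\;\le\;M_m:=2^m(m+1)^{d-1}\qquad\mbox{a.e.},$$
so that $\E\|\sum g_hh\|_4\le C\sqrt{M_m}$.

The expected supremum of the canonical Gaussian process on $P_mT$ is $\E\|B_m\|_p$, where $B_m(t)=\sum g_h\int_{[0,t]}h$. For each $d$-tuple of levels, at most one of these integrals is non-zero, and its square is at most $2^{-m}$. Thus $\E B_m(t)^2\le(m+1)^{2d-2}/M_m$. The function $B_m$ is multi-affine on dyadic cubes of side $2^{-m}$, so its maximal modulus is attained on a grid of $(2^m+1)^d$ points. For every $p$, therefore,
$$\E\|B_m\|_p\;\le\;w_m:=C(m+1)^\kappa M_m^{-1/2}.$$

Let $s>0$. By the first part of (C), $P_mT$ is covered by at most $\e^s$ sets of $L_2$-diameter at most $Cw_m/\sqrt s$. By the second part, each of them can be cut into at most $\e^s$ pieces of $L_4$-diameter at most $Cw_m\sqrt{M_m}/s$. Since $\|f\|_3\le\|f\|_2^{1/3}\|f\|_4^{2/3}$, the pieces have $L_3$-diameter at most
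$$C(m+1)^\kappa\,s^{-5/6}M_m^{-1/6}.$$

Let $n=M_k$. For $m\ge k$ we take $s=2^{-(m-k)/10}n$, which gives diameters at most $C(m+1)^\kappa2^{-(m-k)/12}/n$. For $m<k$ we take $s=M_m$. We then use the volume bound in $V_m$ to cut each piece into $(Cn/M_m)^{2M_m}$ sets of diameter at most $C(m+1)^\kappa M_m/n^2$. Since $M_{m+1}\ge2M_m$, the logarithms of the cardinalities add up to $O(n)$, and the diameters add up to $O(b_n)$. As $f=\sum_mP_mf$, this proves $e_n(T,L_3)=O(b_n)$.

For the second claim, let $W$ be the Brownian sheet and let $q_{n,p}$ be its quantiles $q_n$ under $\|\cdot\|_p$. The Gaussian theorem of \cite{KL} \cite{LL1}, in the form of Proposition 1.1 in \cite{ALL}, says that $q_{n,p}=O(\sqrt n\,b_n)$ if and only if $e_n(T,L_2)=O(b_n)$, and likewise with $\asymp$. The first claim thus gives $q_{n,p}=O(\sqrt n\,b_n)$, and we only need the reverse bound.

For $p=\infty$, it is the estimate $-\log\pb[\|W\|_\infty\le\ee]\asymp\ee^{-2}|\log\ee|^{2d-1}$, proved in \cite{T2} for $d=2$ and in \cite{BNU}, Theorem 1.1, for all $d\ge2$. For $p=2$, it is Cs\'aki's estimate $-\log\pb[\|W\|_2\le\ee]\asymp\ee^{-2}|\log\ee|^{2d-2}$ \cite{Cs}. Finally, symmetric convex sets are positively correlated under Gaussian measures \cite{Roy}, and $\|W\|_2\le\|W\|_1^{1/3}\|W\|_4^{2/3}$. Hence $q_{2n,2}\le q_{n,1}^{1/3}q_{n,4}^{2/3}$. This gives the reverse bound for $p=1$, and so for all finite $p$. \fin

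\subsection{Lower bound for the random entropy}

By Lemma \ref{L3}, $T$ contains more than $\e^{2n}$ functions at mutual $L_2$-distance at least $cb_n$. By the same lemma, $\lfloor\e^n\rfloor+1$ of them lie in one set of $L_3$-diameter at most $Cb_n$. Let $h$ be the difference of two of the latter. Since $\|h\|_2\ge cb_n$ and $\|h\|_3\le Cb_n$, H\"older's inequality gives a constant $\theta>0$ such that $|h|\ge\theta b_n$ on a set of measure at least $\theta$. For every integer $K$, therefore,
$$\rho\big(h/(\theta b_nr_{Kn})\big)\;\ge\;\theta\,U(r_{Kn})\;=\;\theta Kn .$$
Fix $K\ge8/\theta$. We apply (\ref{low}) with $s=n$, a union bound over the pairs, and the Borel--Cantelli lemma. Almost surely, for large $n$, all these differences satisfy
$$|h|_\Pi\;\ge\;\theta\,b_n\,r_{Kn}\sqrt n\;\ge\;c\,a_n/\sqrt n .$$
This is the lower bound in (\ref{goal}), and Theorem \ref{t5} is proved. \fin

\section{Concluding remarks}

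(a) Moving the supremum inside the integral in (E) gives a deterministic sufficient condition. Suppose that $T_n$ is covered by $\e^{O(n)}$ sets $A$ with
$$\int\sup_{f,f'\in A}\min\big(1,(f-f')^2\big)\,d\nu\;\le\;Cn .$$
The exponential Markov inequality and a union bound show that $\Pi$ a.s.\ satisfies condition (e) of Proposition \ref{rad}. Hence $q_n(X)=O(a_n)$. This extends the $L_\infty$ criterion of \cite{ALL} to symmetric infinitely divisible processes.

\medskip\noindent
(b) Condition (ii) of Theorem \ref{t3} is monotone in the jumps. Hence the bound $q_n(X)=O(a_n)$ is preserved when each jump $x$ is multiplied by a measurable factor $w(x)\in[-1,1]$. This is a substitute for Anderson's inequality, which fails for general symmetric infinitely divisible laws.

\medskip\noindent
(c) The factor $c_\alpha$ in Theorem \ref{t1} cannot be replaced by $1$, because Jensen's inequality is already strict in dimension one. Our method does not show that the ratio of the two sides in Theorem \ref{t5} converges. The lower bound on $\phi$ in that theorem, for $p=\infty$ and $d\ge3$, is the only statement which relies on the preprint \cite{BNU}.

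\medskip\noindent
(d) Theorems \ref{t1} and \ref{t2} hold at every radius, while Theorems \ref{t3} and \ref{t4} need a regular rate. We do not know whether $q_{Cn}(X)\le Cq_n(\tilde X)$ holds for all $n$ when $\alpha>1$, with $C$ depending only on $\alpha$. Non-symmetric vectors with $\alpha=1$ are not covered.

\end{document}
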